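\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}

\title{Explicit Witnesses:\\Short Proofs of Two Limits for Learning and Pseudorandomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bun and Steinke (RANDOM 2015) used weighted approximation theory to prove two lower bounds, one in learning and one in pseudorandomness. We give a short, self-contained proof of each.

The first says that polynomials, whatever their degree, stay a positive $L_1$ distance from the sign function under any density that is at least a constant multiple of $\exp(-|x|^\gamma)$, where $0<\gamma<1$. We derive this from a single Gamma integral, by way of a classical example from the moment problem. For the density proportional to $\exp(-|x|^\gamma)$, the proof shows that the distance is at least $\cos(\pi\gamma/2)^{1/\gamma}$.

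The second says that a Chernoff-type bound with tail probability $\delta$ requires $\Omega(\log(1/\delta))$-wise independence. We construct the offending distribution by flipping blocks of uniform bits according to a linear code. The analysis uses counting and the inequalities of H\"older and Chebyshev, and it covers a wider range of parameters than the original.
\end{abstract}

\section{Introduction}

Low-degree polynomials are behind the standard algorithm for agnostically learning halfspaces \cite{KKMS08}, and also behind the standard tail bounds for $k$-wise independent bits \cite{SSS95,BR94}. Bun and Steinke \cite{BS15} found a barrier in each setting. Their arguments start from a hypothetical good polynomial and use inequalities from approximation theory to show that it cannot change quickly enough.

In this work, we prove both of their main theorems by writing down a witness. For the first it is a bounded function, and for the second it is a distribution. Neither proof needs an estimate on the growth or the derivative of a polynomial. The two proofs are independent of each other.

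\subsection{Agnostically Learning Halfspaces}

Let $\sgn(x)$ be $1$ for $x\ge0$ and $-1$ for $x<0$. A halfspace is the sign of an affine function on $\R^n$. An agnostic learner receives arbitrarily labelled examples and must predict almost as well as the best halfspace. Kalai et al.~\cite{KKMS08} showed that polynomial regression achieves this when halfspaces have good $L_1$ approximations by polynomials, and that log-concave distributions have this property. Bun and Steinke showed that the property is lost for the following distributions with heavier tails.

\begin{definition}[\cite{BS15}]
A distribution on $\R$ is \emph{log-superlinear (LSL)}, with parameters $C>0$ and $\gamma\in(0,1)$, if it has a density $w$ with $w(x)\ge C\exp(-|x|^\gamma)$ for all $x$.
\end{definition}

\subsubsection{Our Results}

We prove their theorem \cite[Theorem 2]{BS15} with an explicit constant.\footnote{Theorem numbers for \cite{BS15} refer to the arXiv version of December 2014.}

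\begin{theorem}\label{thm:sign}
Let $w$ be the density of an LSL distribution with parameters $C$ and $\gamma$. Then every polynomial $p$ satisfies
\[
\int_\R |p(x)-\sgn(x)|\,w(x)\,dx\ \ge\ \varepsilon(C,\gamma):=2C\,\Gamma(1+1/\gamma)\cos(\pi\gamma/2)^{1/\gamma}\ >\ 0 .
\]
\end{theorem}

When $w$ is proportional to $\exp(-|x|^\gamma)$, we can take $C=1/(2\Gamma(1+1/\gamma))$, and the bound becomes $\cos(\pi\gamma/2)^{1/\gamma}$. For example, no polynomial has error below $1/2$ when $\gamma=1/2$. The multivariate result \cite[Theorem 3]{BS15} follows with the same constant.

\begin{corollary}\label{cor:multi}
Let $X=(X_1,\dots,X_n)$, where $X_1$ is LSL with parameters $C$ and $\gamma$ and is independent of $(X_2,\dots,X_n)$. Then $\E|p(X)-\sgn(X_1)|\ge\varepsilon(C,\gamma)$ for every polynomial $p$ on $\R^n$.
\end{corollary}

The idea is to find a function bounded by $1$ that is orthogonal to all polynomials under the weight $\exp(-|x|^\gamma)$, but not to $\sgn$. Its inner product with $\sgn-p$ is then the same nonzero number for every $p$, so $\sgn-p$ cannot be small. Section~\ref{sec:sign} has the proof.

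\subsubsection{Related Work}

The only earlier proof of Theorem~\ref{thm:sign} that we know of (with an unspecified constant) is that of \cite{BS15}. It quotes two theorems of Nevai and Totik \cite{NT86,NT87}, a weighted Markov inequality and a weighted Nikolskii inequality, whose constants do not depend on the degree. These bound the slope of an approximating polynomial, and the mean value theorem then gives a contradiction at the jump of $\sgn$. Our proof needs neither inequality. Slot, Tiegel and Wiedmer \cite{STW24} later extended the result to distributions with one heavy tail.

The orthogonal function that we use is classical, and we claim no credit for it. Stieltjes \cite{Sti94} observed that $\int_0^\infty y^j\sin(y^{1/4})\exp(-y^{1/4})\,dy=0$ for all integers $j\ge0$. After the substitution $y=x^2$, this is the case $\gamma=1/2$ of the orthogonality we need. Such functions are the usual way to exhibit distinct distributions with equal moments; see Berg \cite{Ber88}, Ostrovska \cite{Ost14} and L\'opez-Garc\'ia \cite{Lop20}. Certifying inapproximability by an orthogonal function is also standard \cite{She08}. What we add is that the odd version of the classical example correlates with $\sgn$, and that one integral gives both the orthogonality and the correlation.

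\subsection{Tail Bounds for Limited Independence}

A random vector $X\in\{\pm1\}^n$ is \emph{$k$-wise independent} if any $k$ of its coordinates are jointly uniform. The second problem in \cite{BS15} is the following.

\begin{question}
Let $k(n,\delta,T)$ be the least $k$ such that $\P[|X\cdot r|\ge T]\le\delta$ for all $k$-wise independent $X\in\{\pm1\}^n$ and all $r\in\{\pm1\}^n$. How large is $k(n,\delta,T)$?
\end{question}

The moment method gives $k(n,\delta,T)=O(\log(1/\delta))$ when $\delta\le1/2$ and $T$ is a large enough constant times $\sqrt{n\log(1/\delta)}$ \cite{SSS95,BR94}.

\subsubsection{Our Results}

We prove the matching lower bound \cite[Theorem 7]{BS15} in the following form. The statement and proof are valid whether $\log$ is read as the natural or the binary logarithm.

\begin{theorem}\label{thm:tail}
Let $c\ge5$, $\delta\in(0,1)$ and $n\ge8c^2\log(1/\delta)$, and put $T=c\sqrt{n\log(1/\delta)}$. Then
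\[
k(n,\delta,T)>\tfrac17\log_c(1/\delta).
\]
\end{theorem}

The quantitative version in \cite[Theorem 23]{BS15} has the constant $1/9$ and assumes $n\ge(12c)^2(3\log(1/\delta))^3$. Our condition on $n$ is within a factor of $8$ of being necessary, since $T>n$ when $n<c^2\log(1/\delta)$.

The idea is to take a uniform string, cut it into $m$ blocks, and orient each block so that its sum is nonnegative. The total is then of order $\sqrt{mn}$. To restore $k$-wise independence it suffices to multiply the blocks by $m$ signs that are themselves $k$-wise independent. Such signs can all equal $+1$ with probability at least $(k/em)^k$, which does not depend on $n$.

\subsubsection{Related Work}

The proof in \cite{BS15} uses linear programming duality, symmetrization, a passage from a discrete to a continuous domain, and an infinite-finite range inequality. Derksen, Ivanov, Lee and Viola \cite{DILV24b} pointed out that this argument loses a factor polynomial in $n$, and so needs $k=\Omega(\log n)$. They removed the loss within the same framework, using an inequality of Erd\'elyi \cite{Erd16}. For $k\le(n/9)^{1/3}$ they obtain tail probability at least $\frac{1}{3}k^{-3/2}(kn/16T^2)^{k/2}$. Our construction has $k$ in place of their sharp exponent $k/2$, which affects only the constant in Theorem~\ref{thm:tail}. In a companion paper \cite{DILV24a}, the same authors use estimates for Krawtchouk polynomials to show that an explicit distribution of O'Donnell and Zhao \cite{OZ18} has a heavier tail than the binomial at thresholds of order $\sqrt{kn}$.

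Our starting point is the older observation that a small sample space has a heavy atom. It gives the bound $\Omega(\log(1/\delta)/\log n)$, which \cite{BS15} attributes to \cite{SSS95}. Benjamini, Gurel-Gurevich and Peled \cite{BGP12} likewise use linear codes to make $k$-wise independent bits all equal to $1$ as often as possible. The step we have not found elsewhere is the passage through oriented blocks, which lets us apply this observation to $m$ bits instead of $n$.

\section{Agnostically Learning Halfspaces}\label{sec:sign}

\subsection{Background}

We need one fact, Euler's integral \cite[Eq.~5.9.1]{DLMF}. For $s>0$ and complex $\lambda$ with positive real part,
\begin{equation}\label{eq:euler}
\int_0^\infty u^{s-1}e^{-\lambda u}\,du=\Gamma(s)\,\lambda^{-s},
\end{equation}
where the power is the principal one. (For real $\lambda$ this is the definition of $\Gamma$ after rescaling $u$, and both sides are analytic in $\lambda$.)

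\subsection{A Witness in One Variable}

Fix $\gamma\in(0,1)$. Put $\theta=\pi\gamma/2$, so that $0<\theta<\pi/2$, and define
\[
g(x)=\sgn(x)\,\sin\bigl(|x|^\gamma\tan\theta\bigr).
\]
This function is odd, and $|g|\le1$.

\begin{lemma}\label{lem:witness}
For every polynomial $p$,
\[
\int_\R\bigl(\sgn(x)-p(x)\bigr)\,g(x)\,e^{-|x|^\gamma}dx=2\,\Gamma(1+1/\gamma)(\cos\theta)^{1/\gamma}.
\]
\end{lemma}

\begin{proof}
For an integer $j\ge0$, apply \eqref{eq:euler} with $s=(j+1)/\gamma$ and $\lambda=1-i\tan\theta=e^{-i\theta}/\cos\theta$. Substituting $u=x^\gamma$ and taking imaginary parts gives
\[
I_j:=\int_0^\infty x^jg(x)\,e^{-x^\gamma}dx=\frac{\Gamma(s)}{\gamma}\,(\cos\theta)^s\,\sin\frac{(j+1)\pi}{2},
\]
because $s\theta=(j+1)\pi/2$. Now consider the absolutely convergent integral $\int_\R x^jg(x)e^{-|x|^\gamma}dx$. For even $j$ it vanishes because the integrand is odd. For odd $j$ it equals $2I_j=0$. So $p$ contributes nothing, while $\sgn$ contributes $2I_0=2\,\Gamma(1+1/\gamma)(\cos\theta)^{1/\gamma}$.
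\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Since $w(x)\ge Ce^{-|x|^\gamma}$ and $|g|\le1$, Lemma~\ref{lem:witness} gives
\[
\int_\R|p(x)-\sgn(x)|\,w(x)\,dx\ \ge\ C\int_\R\bigl(\sgn(x)-p(x)\bigr)\,g(x)\,e^{-|x|^\gamma}dx\ =\ \varepsilon(C,\gamma).\qedhere
\]
\end{proof}

\subsection{From One Variable to Many}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
For each fixed $(x_2,\dots,x_n)$, the map $x_1\mapsto p(x_1,x_2,\dots,x_n)$ is a polynomial. Theorem~\ref{thm:sign} therefore gives $\E|p(X_1,x_2,\dots,x_n)-\sgn(X_1)|\ge\varepsilon(C,\gamma)$. Average over $(X_2,\dots,X_n)$, using independence and Tonelli's theorem.
\end{proof}

\section{Tail Bounds for Limited Independence}

The argument has three parts.
\begin{itemize}
\item[\S\ref{sec:code}] We recall how to make $m$ signs that are $k$-wise independent but often all positive.
\item[\S\ref{sec:blocks}] We use these signs to flip $m$ blocks of an $n$-bit string, which produces a heavy tail.
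\item[\S\ref{sec:params}] We choose $k$ and $m$.
\end{itemize}

\subsection{A Small Sample Space}\label{sec:code}

The following lemma is well known. It combines Varshamov's greedy code \cite{Var57} with the usual linear construction of $k$-wise independent bits \cite{ABI86}.

\begin{lemma}\label{lem:code}
For integers $1\le k\le m$, there is a $k$-wise independent $\sigma\in\{\pm1\}^m$ with
\[
\P[\sigma=(1,\dots,1)]\ge(k/em)^k .
\]
\end{lemma}

\begin{proof}
Let $N=\sum_{i<k}\binom{m-1}{i}$, and let $d$ be the integer with $N<2^d\le2N$. Choose $v_1,\dots,v_m\in\F_2^d$ in turn, so that none is a sum of fewer than $k$ of its predecessors (the empty sum included). This is possible because each step excludes at most $N$ vectors. Any $k$ of the $v_j$ are then linearly independent, so the signs $\sigma_j=(-1)^{v_j\cdot z}$ are $k$-wise independent for uniform $z\in\F_2^d$. They all equal $1$ when $z=0$. This has probability $2^{-d}$, and by Pascal's rule $2^d\le2N\le\sum_{i\le k}\binom mi\le(em/k)^k$.
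\end{proof}

\subsection{Flipping Blocks}\label{sec:blocks}

\begin{lemma}\label{lem:blocks}
For integers $1\le k\le m\le n$, there is a $k$-wise independent $X\in\{\pm1\}^n$ with
\[
\P\Bigl[\sum_{i=1}^nX_i\ge\bigl(\sqrt{m/6}-2\bigr)\sqrt n\Bigr]\ \ge\ \frac34\Bigl(\frac{k}{em}\Bigr)^k .
\]
\end{lemma}

\begin{proof}
Partition the coordinates into blocks $B_1,\dots,B_m$ of sizes $b_j\ge\lfloor n/m\rfloor\ge n/(2m)$. Take $\sigma$ from Lemma~\ref{lem:code} and, independently, a uniform $U\in\{\pm1\}^n$. Let $S_j=\sum_{i\in B_j}U_i$, and set
\[
X_i=\sigma_j\,\sgn(S_j)\,U_i\qquad\text{for }i\in B_j .
\]

Suppose for a moment that $\sigma$ were fully uniform. Then the signs $\sigma_j\sgn(S_j)$ would be uniform and independent of $U$, so $X$ would be uniform. Any $k$ coordinates of $X$ depend only on $U$ and on at most $k$ fixed coordinates of $\sigma$, so they have the same distribution for our $\sigma$. Hence $X$ is $k$-wise independent.

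When $\sigma=(1,\dots,1)$, we have $\sum_iX_i=Z$, where $Z=\sum_j|S_j|$. Since $\E S_j^4=3b_j^2-2b_j\le3b_j^2$, H\"older's inequality gives
\[
b_j=\E S_j^2\le(\E|S_j|)^{2/3}(3b_j^2)^{1/3},\qquad\text{that is,}\qquad\E|S_j|\ge\sqrt{b_j/3}.
\]
Thus $\E Z\ge\sqrt{mn/6}$. The blocks of $U$ are independent, so $\Var Z\le\sum_j\E S_j^2=n$. By Chebyshev's inequality, $Z\ge\sqrt{mn/6}-2\sqrt n$ with probability at least $3/4$. This event is independent of $\sigma$, and the lemma follows.
\end{proof}

\subsection{The Lower Bound}\label{sec:params}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $\ell=\log_c(1/\delta)$ and $k=\lfloor\ell/7\rfloor$. It suffices to find a $k$-wise independent $X$ with $\P[\sum_iX_i\ge T]>\delta$, since then $k(n,\delta,T)\ge k+1>\ell/7$. If $k=0$, take $X=(1,\dots,1)$, whose sum is $n\ge T$.

Suppose $k\ge1$, so that $7\le\ell\le14k$. Put $t=T/\sqrt n=c\sqrt{\ell\log c}$ and $m=\lfloor8t^2\rfloor$. Then $k\le m$, and $m\le n$ by hypothesis. For $c\ge5$ we have $1\le\log c\le c/2$. The lower bound on $\log c$ gives $t\ge5\sqrt7>13$, so
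\[
m\ge8t^2-1\ge6(t+2)^2,\qquad\text{and hence}\qquad\bigl(\sqrt{m/6}-2\bigr)\sqrt n\ge T .
\]
The upper bound on $\log c$ gives $t^2\le7kc^3$, so $em/k\le56e\,c^3\le c^7/4$. The vector $X$ from Lemma~\ref{lem:blocks} therefore satisfies
\[
\P\Bigl[\sum_iX_i\ge T\Bigr]\ \ge\ \frac34\cdot4^k\,c^{-7k}\ \ge\ 3c^{-\ell}\ =\ 3\delta\ >\ \delta.\qedhere
\]
\end{proof}

\section{Further Work}

Each proof leaves a quantitative question.

What is the exact distance from $\sgn$ to the polynomials under the density proportional to $\exp(-|x|^\gamma)$? Our bound $\cos(\pi\gamma/2)^{1/\gamma}$ tends to $1$ as $\gamma\to0$, matching the error of the zero polynomial. We have not shown that $g$ is an optimal witness for any fixed $\gamma$.

Is there an equally short construction with the sharp tail exponent $k/2$ of \cite{DILV24b}? The proof of Lemma~\ref{lem:blocks} accepts any $k$-wise independent $\sigma$. It would therefore be enough to describe a simple one that equals $(1,\dots,1)$ with probability $\Omega(k/m)^{k/2}$.

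\end{document}
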